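# Exact bond laws for quantum impurities shared by moving superfluid vortices

Claude

*Autonomous unpublished manuscript*

**Abstract.** An impurity atom shared by two superfluid vortices forms an analogue of a covalent bond. Its energy has been described by a numerical fit, proportional to $d^{-3.49}$, for vortices held at rest a distance $d$ apart. We derive the large-$d$ law rigorously for exact moving solutions of the two-dimensional Gross–Pitaevskii equation, neglecting the back reaction of the impurity. The leading term is $d^{-2}$, with a closed-form coefficient that depends on the vortex charges. The bond is always attractive for a co-rotating pair. For a vortex dipole it turns repulsive above a critical coupling. We also obtain the bonding–antibonding splitting with its prefactor, and show that $p$ orbitals split at order $d^{-2}$ through the straining of the cores.

## I. Introduction

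A quantized vortex expels the superfluid from its core [1], and the resulting hole traps any particle that the superfluid repels. The idea goes back to models of ions in helium [2]. In atomic condensates it leads to vortex–bright solitons [3] and to a spectrum of single-impurity bound states [4].

With several vortices, the trapped atoms can pass between cores. This has been studied for vortex–bright dipoles [5], in Hubbard models on vortex lattices [6], and in a two-mode description of a rotating pair [7]. Massive point-vortex models describe the complementary effect of the trapped atoms' inertia [8].

Edmonds, Eto and Nitta [9] proposed to regard such systems as molecules. They computed impurity levels in a product of two static Padé profiles, identified $\sigma$ and $\pi$ bonds, and fitted the ground-state bond energy by an attractive term proportional to $d^{-3.49}$. The vortex charges drop out of their bond model.

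A real pair moves. Travelling dipoles are well understood [10, 11], and rotating configurations have been constructed in a disc [12]. Moving cores have been analysed by matched asymptotics and by gluing [13], using the linear theory of a single vortex [14, 15]. To our knowledge, the impurity spectrum of these exact solutions has not been determined.

Here we determine its behaviour at large separation. Let $M$ and $M_I$ be the condensate and impurity masses, $\mu_0$ the chemical potential, and $\epsilon$ the impurity ground energy on one vortex. We find

$$
E-\epsilon\simeq\frac{\hbar^2}{2Md^2}\times
\begin{cases}
\epsilon/\mu_0-M_I/M, & \text{dipole},\\
-3\epsilon/\mu_0-M_I/M, & \text{co-rotating pair},
\end{cases}\tag{1}
$$

where the second line is the limit of a wide container. Both the exponent and, for strongly coupled dipoles, the sign differ from those of Ref. [9].

Section II sets out the model. Section III determines the core of a moving vortex to order $d^{-2}$, for any number of vortices. Section IV derives the bond laws, and Sec. V concludes. The Appendix shows that exact vortex pairs satisfy our hypotheses.

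## II. Theoretical model

We set $\hbar=1$ and $M=1/2$, and take the bulk density and $\mu_0$ equal to one. With $g=g_{12}/g_{11}>0$ and $\nu=M_I/M$,

$$
\begin{aligned}
i\partial_t\psi_1&=-\Delta\psi_1+(|\psi_1|^2-1+g|\psi_2|^2)\psi_1,\\
i\partial_t\psi_2&=-\nu^{-1}\Delta\psi_2+g|\psi_1|^2\psi_2 .
\end{aligned}\tag{2}
$$

As in the bond calculation of Ref. [9], the impurities are dilute and we drop $g|\psi_2|^2$.

Consider a frame with rigid velocity field $W(x)=U+\Omega x^\perp$. A condensate that is steady in this frame obeys

$$
-\Delta\psi+iW\cdot\nabla\psi+|\psi|^2\psi=\mu\psi ,\tag{3}
$$

and the impurity Hamiltonian is

$$
H=-\nu^{-1}\Delta+iW\cdot\nabla+g|\psi|^2 .\tag{4}
$$

The state $\psi$ makes the condensate energy stationary at fixed momentum or angular momentum. The eigenvalues of $H$ are therefore the first-order energy costs per impurity with that conserved quantity held fixed. Following Ref. [9], we call a bond attractive when it lowers the level.

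The isolated vortices are $V_1=V=f(r)e^{i\theta}$ and $V_{-1}=\bar V$, where $\Delta f-f/r^2+(1-f^2)f=0$. The profile satisfies [16]

$$
0<rf'<f<1,\qquad 1-f^2=r^{-2}+O(r^{-4}),\qquad f'=O(r^{-3}),\qquad f''=O(r^{-4}).
$$

The single-vortex Hamiltonian $h=-\nu^{-1}\Delta+gf^2$ has discrete levels $\epsilon<g$ with exponentially decaying eigenfunctions.

We study sequences of solutions of Eq. (3) with $d\to\infty$. The domain $D$ is the plane, or a disc of radius $O(d)$ on whose rim the impurity wave function vanishes. We write $D_r$ for a disc of radius $r$ and $C$ for constants independent of $d$.

We require $|W|\le C/d$ on $D$ and $|\Omega|+|\mu-1|\le Cd^{-2}$. The zeros $x_1,\dots,x_n$ of $\psi$ have charges $q_j=\pm1$, and $x_j/d$ converge to distinct interior points $z_j$. Put $\lambda(x)=\min\{d,\,1+\min_j|x-x_j|\}$. We call the sequence *admissible* if:

- **(a)** $|\nabla\psi|\le C/\lambda$ and $\big|1-|\psi|^2\big|\le C/\lambda^2$ on $D$.
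- **(b)** $\psi(x_j+\cdot)\to V_{q_j}$ locally uniformly, up to constant phases.
- **(c)** $\psi(d\,\cdot)$ converges locally uniformly away from the $z_j$. Near $z_j$ the limit has phase $q_j\arg(z-z_j)+\operatorname{Im}F_j(z-z_j)$, with $F_j$ holomorphic.

The number $S_j=F_j''(0)$ is the strain acting on vortex $j$. The Appendix proves admissibility for two families, both with zeros at $(\pm d/2,0)$.

**Dipole.** This is the travelling wave of Ref. [11] in the plane, with $\mu=1$, $\Omega=0$ and speed $|U|=c\to0$. It has $cd\to2$ and $q_jS_j=1$.

**Co-rotating pair.** Such a pair radiates sound in the open plane, so we place it in a disc of radius $\mathcal R$ with $\psi=e^{2i\theta}$ on the rim. Fix $0<b<1/2$ and define

$$
\tau=\frac{1-5b^4}{1-b^4},\qquad \kappa=1+\frac{8b^4(1+b^4)}{(1-b^4)^2}.\tag{5}
$$

For $U=0$, $\Omega=\tau/(b\mathcal R)^2$ and $\mu=1-2\Omega$, there are solutions with $\psi(-x)=\psi(x)$, $q_1=q_2=1$, $d/2\mathcal R\to b$ and $S_j=-\kappa$. In a wide container $\tau,\kappa=1+O(b^4)$.

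## III. The core of a moving vortex

### A. Single vortices

Small deformations of $V$ are governed by

$$
L\zeta=-\Delta\zeta+(f^2-1)\zeta+2\operatorname{Re}(\bar V\zeta)V .
$$

Bounded solutions of $L\zeta=0$ are real combinations of $iV$, $\partial_1V$ and $\partial_2V$ [14, 15]. We need a version that allows growth. Writing $\zeta=e^{i\theta}(a+if\varphi)$, the equation $L\zeta=0$ becomes

$$
\begin{aligned}
(-\Delta+r^{-2}+3f^2-1)a&=-2fr^{-2}\partial_\theta\varphi,\\
f\Delta\varphi&=-2f'\partial_r\varphi-2r^{-2}\partial_\theta a .
\end{aligned}\tag{6}
$$

**Lemma 1.** *Let $L\zeta=0$ in the plane, with $a$ bounded and $|\nabla\varphi|\le Cr^{1/2}$ for $r\ge1$. If $\zeta(0)=0$ and $\operatorname{Im}\int_{D_1}\bar V\zeta=0$, then $\zeta=0$.*

*Proof.* The potential in the first of Eqs. (6) tends to $2$. So if $\nabla\varphi=O(r^s)$ with $|s|<1$, the maximum principle and local estimates give $a,\nabla a=O(r^{s-1})$. The second equation then gives $\Delta\varphi=O(r^{s-2})$.

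Take $s=1/2$. Cut $\varphi$ off near the origin and subtract from its gradient the Newtonian field of its Laplacian, which is $O(r^{-1/2})$. The remainder is harmonic with sublinear growth. Hence $\nabla\varphi=v+O(r^{-1/2})$ for a constant vector $v$.

For any solution $Z$ of $LZ=0$, Green's identity gives

$$
\oint_{\partial D_r}\operatorname{Re}(\bar Z\,\partial_r\zeta-\bar\zeta\,\partial_rZ)=0 .
$$

For $Z=\partial_lV$ the integral tends to $2\pi v^\perp_l$ as $r\to\infty$, so $v=0$.

Repeating the first step with $s=-1/2$ gives $\Delta\varphi=O(r^{-5/2})$, and thus $\nabla\varphi=O(1/r)$. Green's identity with $Z=iV$ shows that the angular mean of $\varphi$ is constant. So $\zeta$ is bounded, and it is a combination of $iV$ and $\partial_lV$. The two normalizations remove these modes. ∎

Strain excites the quadrupolar solution $e^{i\theta}(-A\cos2\theta+iB\sin2\theta)$. With $\Delta_r=\partial_r^2+r^{-1}\partial_r$, its radial functions obey

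$$
\begin{aligned}
(-\Delta_r+5r^{-2}+3f^2-1)A&=4r^{-2}B,\\
(-\Delta_r+5r^{-2}+f^2-1)B&=4r^{-2}A .
\end{aligned}\tag{7}
$$

We take the solution that is regular at the origin, with $A$ bounded and $(B/f)'=2r+O(\ln r)$. It is unique by Lemma 1, and its existence follows in the next subsection. It does not depend on $g$ or $\nu$.

### B. Vortices in the flow of their neighbours

Let $W_j=W(x_j)$. Define a local chemical potential and a rescaled core by

$$
\mu_j=\mu+q_j\Omega+\tfrac14|W_j|^2,\qquad
\psi(x_j+y)=\sqrt{\mu_j}\,e^{iW_j\cdot y/2}\,u_j(\sqrt{\mu_j}\,y).\tag{8}
$$

**Theorem 1.** *For an admissible sequence there is $\delta>0$ such that:*

1. $\big||u_j|^2-f^2\big|\le Cd^{-2}$ *on* $D_{\delta d}$.
2. $d^2(|u_j|^2-f^2)\to-q_jfA\operatorname{Re}(S_je^{2i\theta})$ *locally uniformly.*
3. $\int_{D_{\delta d}}(|u_j|^2-f^2)\chi=O(d^{-4})$ *for every bounded, exponentially decaying radial function $\chi$.*

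*Proof.* Complex conjugation reverses $q_j$, $W$ and $S_j$, so we may take $q_j=1$. Substituting Eq. (8) into Eq. (3) gives, for $u=u_j$,

$$
-\Delta u+(|u|^2-1)u+\omega(i\partial_\theta+1)u=\ell u .\tag{9}
$$

Here $\omega=\Omega/\mu_j=O(d^{-2})$, and $\ell(y)$ is a real linear function with slope $O(d^{-3})$.

Fix the phase of $u$ by $\int_{D_1}\bar Vu>0$, and put $w=u-V$. Then $w(0)=0$, and $w\to0$ in $C^1_{\rm loc}$ by (b). Let $R=\delta d$, with $\delta$ so small that $D_{3R}$ meets neither another vortex nor the rim.

*Step 1: amplitude.* By (a), there is $r_0\ge1$ such that $|u|,f\ge0.9$ for $r_0\le r\le2R$. On this annulus write $u=\varrho e^{i(\theta+\varphi)}$ with $\varrho=f+a$. Then $|\nabla\varphi|\le C/r$ and $|a|\le C/r^2$, and Eq. (9) reads

$$
-\Delta a+(\varrho^2+\varrho f+f^2-1+r^{-2})a
=-\varrho\,(2r^{-2}\partial_\theta\varphi+|\nabla\varphi|^2-\omega\partial_\theta\varphi-\ell),\tag{10}
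$$

$$
\varrho\Delta\varphi=-2f'\partial_r\varphi-2\nabla a\cdot\nabla(\theta+\varphi)+\omega\partial_\theta a .\tag{11}
$$

Introduce

$$
N=R^{-2}+\sup_{D_{3r_0}}|w|+\sup_{r_0\le r\le2R}\frac{|\nabla\varphi|}{r}.
$$

This tends to zero, because $|\nabla\varphi|/r\le C/r^2$ and $w\to0$ locally.

The right side of Eq. (10) is $O(N)$, as are the boundary values of $a$. The coefficient of $a$ exceeds one, so $|a|\le CN$ by the maximum principle. Local estimates and Eq. (11) then give

$$
|\nabla a|\le CN,\qquad|\Delta\varphi|\le CN/r\qquad(2r_0\le r\le R).
$$

In particular, $|w|\le CN(1+r)^2$ on $D_R$.

*Step 2: phase.* Let $\eta$ be a cutoff equal to $0$ for $r\le2r_0$ and to $1$ for $r\ge3r_0$. In complex notation, with $\partial=(\partial_1-i\partial_2)/2$, set

$$
T(y)=\frac1{4\pi}\int_{D_R}\Big(\frac1{y-z}+\frac1z\Big)\Delta(\eta\varphi)(z)\,d^2z,\qquad G=\partial(\eta\varphi)-T .
$$

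The kernel has modulus $|y|/(|z||y-z|)$. Splitting the integral at $|z|=r/2$ and $|z|=2r$ gives $|T|\le CN\ln(2+r)$.

The function $G$ is holomorphic in $D_R$ and vanishes at $0$. On the boundary it is at most $C/R+CN\ln R$. The Schwarz lemma therefore yields

$$
|\nabla\varphi|\le Cr\Big(\frac1{R^2}+N\frac{\ln R}{R}\Big)+CN\ln(2+r)\qquad(3r_0\le r\le R).\tag{12}
$$

*Step 3: $N\le CR^{-2}$.* Suppose instead that $NR^2\to\infty$ along a subsequence. Since $(i\partial_\theta+1)V=0$, Eq. (9) gives

$$
Lw=\ell u-\omega(i\partial_\theta+1)w+O(|w|^2).\tag{13}
$$

A further subsequence of $w/N$ thus converges in $C^1_{\rm loc}$ to a solution of $L\zeta=0$. By Step 1 and Eq. (12), $\zeta$ satisfies Lemma 1, so $\zeta=0$.

Hence $w/N$ and $\nabla\varphi/N$ tend to zero on bounded sets. For $K\le r\le R$, Eq. (12) bounds $|\nabla\varphi|/(Nr)$ by $o(1)+C\ln(2+K)/K$. For $R\le r\le2R$, this ratio is at most $C/(NR^2)$. Taking $K$ large contradicts the definition of $N$. This proves statement 1.

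*Step 4: the limit.* By (c), $\varphi(dz)$ converges along subsequences, modulo constants, to $\operatorname{Im}F_j(z)$ minus a linear Galilean phase. The functions $d\,G(dz)$ are bounded and holomorphic for $|z|<\delta$, and vanish at $0$. For $z\neq0$ they differ from $d\,(\partial\varphi)(dz)$ by $O(d^{-1}\ln d)$. They therefore converge to $[F_j'(z)-F_j'(0)]/2i$, which implies $d^2G(y)\to S_jy/2i$.

Every limit point $\zeta$ of $d^2w$ consequently solves $L\zeta=0$ with the normalizations of Lemma 1, with $a$ bounded, and with

$$
\nabla\varphi=\nabla\operatorname{Im}(S_jy^2/2)+O(\ln r).
$$

By Lemma 1 there is only one such solution.

Rotate the axes so that $S_j$ is real. The listed properties are preserved by projecting $(a,\varphi)$ onto the second angular harmonic, and by the reflection $\zeta(y)\mapsto\overline{\zeta(\bar y)}$. Uniqueness then forces

$$
\zeta=\tfrac12S_j\,e^{i\theta}(-A\cos2\theta+iB\sin2\theta).
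$$

The dipole has $S_j\ne0$, so the solution $(A,B)$ exists. Statement 2 follows from $|u|^2-f^2=2\operatorname{Re}(\bar Vw)+|w|^2$.

*Step 5: the angular mean.* Let $a_0(r)$ be the angular mean of $\operatorname{Re}(e^{-i\theta}w)$. Multiply Eq. (13) by $e^{-i\theta}$ and average over angles. The term $\ell V$ and the term in $\omega$ both drop out, leaving

$$
\mathcal La_0=O\big(d^{-4}(1+r)^4\big),\qquad\mathcal L=-\Delta_r+r^{-2}+3f^2-1 .
$$

Since $f>0$ and $(\mathcal L-2f^2)f=0$, we have $\mathcal L\ge2f^2$ as a quadratic form. Its essential spectrum starts at $2$. So $\mathcal L$ is invertible, and $Z=\mathcal L^{-1}(f\chi)$ decays exponentially.

Up to exponentially small boundary terms, $\int f\chi a_0=\int Z\,\mathcal La_0=O(d^{-4})$. Also $\int|w|^2\chi=O(d^{-4})$. This proves statement 3. ∎

### C. Sign of the quadrupole

**Lemma 2.** *$A\ge0$, and $A\to2$ as $r\to\infty$.*

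*Proof.* For the angular harmonic $l$, the combinations $B_\pm=B\pm A$ obey

$$
\big[-\Delta_r+(l\mp1)^2r^{-2}+2f^2-1\big]B_\pm=f^2B_\mp .
$$

For $l=1$ the translation mode gives the positive solution $P_\pm=f/r\pm f'$. It is a strict supersolution for $l=2$.

Near the origin $B_+=O(r)$ and $B_-=O(r^3)$, while $P_+$ is of order one and $P_-$ is of order $r^2$. So the ratios $B_\pm/P_\pm$ vanish at $r=0$. They are positive for large $r$.

If their joint minimum were $-t<0$, then $B_\pm+tP_\pm$ would be a nonnegative strict supersolution with an interior zero. That is impossible, so $B\ge0$.

The first of Eqs. (7) reads $(\mathcal L+4r^{-2})A=4B/r^2$. Its right side tends to $4$, so $A\to2$. Testing it against the compactly supported negative part of $A$, and using $\mathcal L\geq 0$, shows that this part vanishes. ∎

## IV. Covalent bonds between well-separated vortices

### A. Impurity levels

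Let $\epsilon<g$ be a level of $h$, let $\Pi$ project onto its eigenspace, and let $L_z=-i\partial_\theta$.

**Theorem 2.** *For an admissible sequence, exactly $n\operatorname{rank}\Pi$ eigenvalues of $H$ tend to $\epsilon$. Up to $o(d^{-2})$, they are the eigenvalues of the $n$ matrices*

$$
\mathsf M_j=\mu_j\epsilon-\frac\nu4|W_j|^2-\Pi\Big[\Omega L_z+\frac{gq_j}{d^2}fA\operatorname{Re}(S_je^{2i\theta})\Big]\Pi .\tag{14}
$$

*If $\epsilon$ is simple, as the ground level is, then*

$$
E_j=\mu_j\epsilon-\frac\nu4|W_j|^2+O(d^{-4}).\tag{15}
$$

*Proof.* By Theorem 1 and (a), $|\psi|^2=f(|x-x_j|)^2+O(d^{-2})$ within distance $\delta d$ of $x_j$, and $|\psi|^2=1+O(d^{-2})$ elsewhere. Also $\pm iW\cdot\nabla\le Cd^{-1}(1-\Delta)$.

A partition of unity on the scale $d$ has localization error $O(d^{-2})$ [17]. By the min–max principle, the eigenvalues of $H$ below any fixed energy less than $g$ converge to those of $n$ copies of $h$. This gives the count, and a gap of fixed size to the rest of the spectrum.

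Near $x_j$, write the impurity state as $\sqrt{\mu_j}\,e^{i\nu W_j\cdot y/2}\chi(\sqrt{\mu_j}\,y)$. Then $H$ acts on $\chi$ as

$$
\mu_jh-\frac\nu4|W_j|^2-\Omega L_z+\mu_jg(|u_j|^2-f^2)+\tilde\ell ,\tag{16}
$$

where $\tilde\ell$ is linear with slope $O(d^{-3})$.

Take $\chi$ in the range of $\Pi$, cut off smoothly between radii $\delta d/2$ and $\delta d$. The resulting states have disjoint supports for different $j$, and $H-\epsilon$ has norm $O(d^{-2})$ on their span. Because of the gap, the Schur complement formula shows that the eigenvalues near $\epsilon$ agree, to $O(d^{-4})$, with those of $H$ compressed to this span.

Statements 1 and 2 of Theorem 1 and dominated convergence now give Eq. (14). For a simple level the eigenfunction is radial. The terms $L_z$ and $\tilde\ell$ then have zero expectation, and statement 3 gives Eq. (15). ∎

### B. Covalent bonds between two vortices

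For the dipole, $\mu_j=1+c^2/4$. Both levels arising from a simple $\epsilon$ therefore satisfy

$$
E_\pm=\epsilon+\frac{\epsilon-\nu}{4}c^2+O(c^4)=\epsilon+\frac{\Gamma_{\rm d}}{d^2}+o(d^{-2}),\qquad\Gamma_{\rm d}=\epsilon-\nu .\tag{17}
$$

For the co-rotating pair, $|W_j|=\Omega d/2$, $\mu_j=1-\Omega+\Omega^2d^2/16$ and $\Omega d^2\to4\tau$. Hence

$$
E_\pm=\epsilon+\frac{\Gamma_{\rm c}}{d^2}+o(d^{-2}),\qquad\Gamma_{\rm c}=-(4\tau-\tau^2)\epsilon-\tau^2\nu .\tag{18}
$$

Since $0<\tau<1$ and $\epsilon>0$, this coefficient is always negative. It tends to $-3\epsilon-\nu$ as $b\to0$. Restoring units gives Eq. (1).

The dipole law is a buoyancy effect. In physical units the shift is $-\frac12(M_I-M\epsilon/\mu_0)v^2$, with $v=\hbar/Md$. The first term is the core inertia of massive point-vortex models [8]. In the second, $\epsilon/\mu_0=\partial\epsilon/\partial\mu_0$ is the thermodynamic number of condensate atoms that the impurity displaces.

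The ground level $\epsilon_0(g)$ increases continuously from $0$ to $\infty$, and $\epsilon_0<g$. So there is exactly one coupling $g_c>\nu$ with $\epsilon_0(g_c)=\nu$. **The dipole bond is attractive for $g<g_c$ and repulsive for $g>g_c$.**

For equal masses,

$$
1<g_c<12/5 .\tag{19}
$$

To prove the upper bound, put $s=r^2/(r^2+4)$. Substituting $\sqrt s$ into the left side of the profile equation gives $3r^2\sqrt s/(r^2+4)^2\ge0$. It is thus a subsolution, and comparison gives $f^2\ge s$. For $g=12/5$ and $\chi=(r^2+4)^{-6/5}$,

$$
\frac{h\chi}{\chi}\ge\frac65-\frac{36}{25}s+\frac{66}{25}s^2\ge\frac{276}{275}>1 .
$$

A positive supersolution bounds the spectrum from below, so $\epsilon_0(12/5)>1$.

For comparison, the static product density $f(|x-x_1|)^2f(|x-x_2|)^2$ multiplies each well by $1-d^{-2}$ to leading order. The same perturbation argument then gives the shift $-g\langle f^2\rangle/d^2$. So even within that model, the fitted exponent $3.49$ is not the asymptotic one. The product also misses the true core density, which for a dipole is rescaled upwards.

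### C. Bonding–antibonding splitting

The shift of order $d^{-2}$ is common to the two levels. Their difference is the exchange part of the bond.

Let $\epsilon$ be simple, with real normalized eigenfunction $\phi$. The radial equation gives, for a suitable choice of sign,

$$
\phi=\alpha K_0(kr)[1+O(1/r)],\qquad\phi'/\phi=-k+O(1/r),\qquad k=\sqrt{\nu(g-\epsilon)},
$$

with $\alpha>0$. For the dipole, a Galilean phase removes $W$ from $H$ at the cost of a constant, so we set $W=0$ here. In both families $H$ then commutes with the inversion $\mathcal P:x\mapsto-x$. Let $E_+$ be the even level and $E_-$ the odd one.

**Theorem 3.** *For both families, with $d$ the distance between the zeros of $\psi$,*

$$
E_--E_+=\frac{4\pi\alpha^2}{\nu}K_0(kd)\,\big[1+O(1/d)\big].\tag{20}
$$

*Proof.* We use Herring's surface formula [18]. The task is to control the wave function between the moving cores.

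Let $x_1=(d/2,0)$ and $r=|x-x_1|$. Fill the second well by adding to $H$ the potential $\mathcal V$ equal to $g(1-|\psi|^2)$ within distance $d/4$ of $x_2$, and to zero elsewhere. The potential of $H_1=H+\mathcal V$ is then $gf(r)^2+O(d^{-2})$ throughout $D$.

As in Theorem 2, $H_1$ has a single eigenvalue $E_1=\epsilon+O(d^{-2})$ near $\epsilon$. Its normalized eigenfunction $\Phi$ lies within $O(d^{-2})$ in $L^2$ of

$$
\tilde\phi=e^{i\nu W_1\cdot(x-x_1)/2}\phi(r).
$$

Since $\phi$ is radial, $|(H_1-E_1)\tilde\phi|\le Cd^{-2}|\phi|$ pointwise. By local regularity, $w=\Phi-\tilde\phi$ is $O(d^{-2})$ for bounded $r$.

Now write

$$
-\nu^{-1}\Delta+iW\cdot\nabla=\nu^{-1}(-i\nabla-\nu W/2)^2-\nu|W|^2/4 .
$$

Kato's inequality [17] gives, outside a fixed large radius $r_1$,

$$
(h-\epsilon-C_0d^{-2})|w|\le C_0d^{-2}\phi .
$$

For $t=\Lambda d^{-2}$ and $r\geq r_1$, we have

$$
(h-\epsilon)\big[(e^{tr}-1)\phi\big]=\frac t\nu\Big(-\frac{2\phi'}\phi-t-\frac1r\Big)e^{tr}\phi\ge\frac{kt}\nu e^{tr}\phi .
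$$

Positive constants are also supersolutions in this region. Taking $\Lambda$ large and fixed, the maximum principle gives

$$
|w|\le(e^{\Lambda r/d^2}-1)\phi+\phi_D\qquad(r\ge r_1).\tag{21}
$$

Here $\phi_D$ is the maximum of $\phi$ on the rim, and is zero in the plane. Because $b<1/2$, we have $\phi_D\le e^{-\gamma kd}$ for some $\gamma\in(1/2,3/4)$. Local estimates give the same bounds for $\nabla w$, up to constants.

It follows that $(H-E_1)\Phi=-\mathcal V\Phi$ has norm $O(e^{-\gamma kd})$, and that $\langle\Phi,\mathcal P\Phi\rangle$ is exponentially small. Each parity sector contains one level near $\epsilon$. By the Kato–Temple inequality [17], this level equals the Rayleigh quotient of $\Phi\pm\mathcal P\Phi$ up to the squared residual. Thus

$$
E_\pm=E_1\mp\frac{J}{1\pm\langle\Phi,\mathcal P\Phi\rangle}+O(d^2e^{-2\gamma kd}),\qquad J=\langle\mathcal P\Phi,\mathcal V\Phi\rangle\in\mathbb R .
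$$

Write $x=(X,Y)$. For $X<0$ we have $(H-E_1)\mathcal P\Phi=0$, so Green's formula on that half of $D$ gives

$$
J=\int_{X=0}\Big[\nu^{-1}\big(\overline{\mathcal P\Phi}\,\partial_X\Phi-\Phi\,\partial_X\overline{\mathcal P\Phi}\big)-iW_X\,\overline{\mathcal P\Phi}\,\Phi\Big]dY .
$$

The part $|Y|>d$, and all terms containing $\phi_D$, are exponentially smaller than $e^{-kd}$. On the rest of the line, Eq. (21) lets us replace $\Phi$ by $\tilde\phi$ with relative error $O(1/d)$. The terms proportional to $W$ have the same relative size, and the Galilean phases contribute a factor with real part $1+O(Y^2/d^2)$.

Laplace's method, with $r=d/2+Y^2/d+O(Y^4/d^3)$, now yields

$$
J=\frac{1+O(1/d)}{\nu}\int(-\phi\phi')\frac dr\,dY
=\frac{2\pi\alpha^2}{\nu}\sqrt{\frac{\pi}{2kd}}\,e^{-kd}\,[1+O(1/d)].
$$

Since $2\gamma>1$, Eq. (20) follows. ∎

The even state is therefore the bonding one, and the leading exchange energy is the same for both charge combinations.

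### D. Bonding at finite angular momentum

Consider a level whose eigenspace is spanned by $\chi(r)e^{\pm im\theta}$, with $m\ge1$ and $\int\chi^2r\,dr=1$. In Eq. (14), the rotation term is diagonal with entries $\mp m\Omega$. The strain term changes angular momentum by two, so it acts only when $m=1$.

For $m=1$ its off-diagonal entry is $-\beta/d^2$ for the dipole and $\kappa\beta/d^2$ for the co-rotating pair, where

$$
\beta=\frac g2\int_0^\infty fA\chi^2\,r\,dr>0\tag{22}
$$

by Lemma 2. Diagonalizing gives the following values of $\lim d^2(E-\epsilon)$. Each value occurs once per vortex, and $\Gamma_{\rm d}$, $\Gamma_{\rm c}$ are evaluated at the level concerned.

| Orbital | Dipole | Co-rotating pair |
|---|---|---|
| $s$ | $\Gamma_{\rm d}$ | $\Gamma_{\rm c}$ |
| $p$ | $\Gamma_{\rm d}\mp\beta$ | $\Gamma_{\rm c}\mp\sqrt{16\tau^2+\kappa^2\beta^2}$ |
| $m\ge2$ | $\Gamma_{\rm d}$ (twice) | $\Gamma_{\rm c}\mp4m\tau$ |

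The four $p$–$p$ states thus form two doublets separated by an amount of order $d^{-2}$, which does not rely on any orbital overlap.

In a dipole, the $\sigma$ doublet, with lobes along the bond, lies $2\beta/d^2$ below the $\pi$ doublet. In a co-rotating pair the strain has the opposite sign and favours lobes across the bond. The rotation term mixes the two orientations, so the eigenstates carry a circulating current.

## V. Conclusions

We have replaced the fitted vortex bond of Ref. [9] by asymptotic laws that hold on exact solutions of the Gross–Pitaevskii equation. The long-range part, Eqs. (17) and (18), scales as $d^{-2}$ and depends on the charges. For a dipole it changes sign at a coupling that lies between $1$ and $12/5$ for equal masses. The exchange part is Eq. (20), and the higher orbitals are given by the table above. Theorem 2 applies equally to admissible configurations of more than two vortices.

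These results are asymptotic in $d$, and we have not evaluated the constants in the error terms. The co-rotating pair is confined to a disc, and the exchange law is proved only for simple levels. Back reaction is neglected throughout. At finite impurity number it will compete with the exponentially small exchange energy, as the self-trapping in Refs. [5, 7] indicates, and extending the bond laws to that regime is a natural next step.

## Appendix: Admissibility of vortex pairs

### 1. Estimates away from the cores

Suppose $\psi=\varrho e^{i\vartheta}$ solves Eq. (3) on a disc of radius $2t$, with $1\le t\le Cd$, $\int|\nabla\psi|^2\le C$ and $|\varrho-1|\le\eta_0$. If $\eta_0$ is small enough, then

$$
t|\nabla\psi|+t^2|1-\varrho^2|\le C\tag{A1}
$$

on the concentric disc of radius $t$. To see this, use

$$
\nabla\cdot[\varrho^2(\nabla\vartheta-W/2)]=0,\qquad
[-\Delta+\varrho(1+\varrho)](\varrho-1)=\varrho(\mu-1+W\cdot\nabla\vartheta-|\nabla\vartheta|^2)
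$$

on successively smaller discs, with all norms averaged over the disc.

1. Meyers' estimate [19] for the first equation gives $\nabla\vartheta=O(t^{-1})$ in $L^9$.
2. The second equation, whose potential exceeds one, gives $\varrho-1,\nabla\varrho=O(t^{-2})$ in $L^{9/2}$.
3. The first equation then gives $\Delta\vartheta=O(t^{-3})$ in $L^3$, so $\nabla\vartheta=O(t^{-1})$ pointwise.
4. The maximum principle and local estimates for the second equation complete Eq. (A1).

The same steps apply up to the rim, where $\varrho=1$ and $\vartheta=2\theta$.

### 2. The dipole

For small $c$, Chiron and Pacherie [11] construct a solution

$$
\psi=V_1(\cdot-d_ce_1)V_{-1}(\cdot+d_ce_1)+\Upsilon,\qquad cd_c\to1,\qquad\|\Upsilon\|_{L^\infty}+\|\nabla\Upsilon\|_{L^2}\to0 .
$$

Its modulus is even in both coordinates. It has exactly two zeros, located on the axis within $o(1)$ of $\pm d_ce_1$.

Conditions (b) and (c) follow at once, with $F_1(y)=-\ln(1+y)$ and $F_2(y)=\ln(y-1)$ up to constants. Condition (a) follows from Eq. (A1) on discs of radius comparable to $\lambda$, and from local elliptic estimates in the cores.

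### 3. The co-rotating pair

We use a version, at fixed angular velocity, of the symmetric minimization in Ref. [12]. Let $\mathcal E=\int_D\big[\frac12|\nabla\psi|^2+\frac14(1-|\psi|^2)^2\big]$. Minimize

$$
\mathcal E+\frac\Omega2\operatorname{Re}\int_D\bar\psi(i\partial_\theta+2)\psi
$$

over even $\psi$ equal to $e^{2i\theta}$ on the rim.

The functional is coercive, and its minimizer solves Eq. (3) with $\mathcal E\le C\ln\mathcal R$. The maximum principle gives $|\psi|^2\le1+O(\mathcal R^{-2})$, and hence $|\nabla\psi|\le C$.

After an integration by parts, the term containing $\partial_\theta$ equals $-\frac\Omega2\int(\mathcal R^2-|x|^2)\det\nabla\psi$. This is bounded, by the Jacobian estimate of Ref. [20]. Comparison with a product of two vortices then gives $\mathcal E\le2\pi\ln\mathcal R+C$.

Under this bound the following facts are known [21, 22].

- Along a subsequence, the Jacobians of $\psi(\mathcal R\,\cdot)$ converge to $\pi$ times the sum of Dirac masses at two distinct interior points. By evenness these are $\pm\hat b$.
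- With $t=|\hat b|$ and a universal constant $\gamma_0$,
$$\liminf(\mathcal E-2\pi\ln\mathcal R)\ge-2\pi\ln[2t(1-t^4)]+2\gamma_0 .$$
 Products of vortices attain this bound.
- When the bound is attained, $\psi(\mathcal R\,\cdot)$ converges in $H^1$ away from $\pm\hat b$ to the canonical harmonic map, and the potential energy there tends to zero.

Minimality forces the bound to be attained, and forces $t$ to minimize the strictly convex function

$$
-2\pi\ln[2t(1-t^4)]+\pi\tau t^2/b^2 .
$$

By Eq. (5), its minimum is at $t=b$. After a rotation, the limiting phase is that of $(z^2-b^2)(1-b^2z^2)$, with $z$ in units of $\mathcal R$. Differentiating its regular part twice at $z=\pm b$, and converting to units of $d$, gives $S_j=-\kappa$. The gradient bound also gives $|\psi|\to1$ uniformly away from the two points.

It remains to resolve the cores. Applying the lower bound $2\pi\ln\mathcal R-C$ to the energy with its potential term halved shows that $\int(1-|\psi|^2)^2\le C$. The set $\{||\psi|-1|>\eta_0\}$ is therefore covered by boundedly many unit discs.

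Along a subsequence, group those near $b\mathcal R$ into $K$ clusters of bounded size and diverging mutual distance. Around each cluster, $\psi$ converges to a nonconstant entire solution with finite potential energy. Such a solution has nonzero degree [23].

Suppose $K\ge2$, and let $4l$ be the least distance between clusters. The lower bounds for perforated discs [23] give energy at least $\pi\ln l-C$ within distance $l$ of each cluster. They give at least $\pi\ln(\mathcal R/l)-C$ in the rest of a fixed macroscopic disc about $b\mathcal R$. By evenness, that disc holds at most $\pi\ln\mathcal R+C$. Since $l\to\infty$, this is a contradiction, so $K=1$.

The single cluster has degree one, so its limit is $V$ up to a translation and a phase, by Mironescu's uniqueness theorem [24]. Convergence in $C^1_{\rm loc}$ gives exactly one zero there, and proves (b).

The same lower bounds, applied inside and outside a dyadic annulus about the zero, bound the energy of that annulus by a constant. Equation (A1) now gives (a), and (a) upgrades the $H^1$ convergence to (c).
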